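\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Relaxation and Recurrence at All Times in the Quantum Cat Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase space distributions evolving under the quantum and classical cat maps are compared with no restriction on the time. For almost all integer values $N$ of the inverse Planck constant, we prove that the quantum evolution of coherent states and broader Gaussians reproduces the classical one, with the time reduced modulo the recurrence period. Relaxation, previously established for times of order $\ln N$, therefore holds at every step between one recurrence and the next. For analytic observables it lasts at least up to time $\sqrt N$ with an error smaller than any power of $\hbar$.
\end{abstract}

\maketitle

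A bound chaotic system forgets its initial distribution, whereas its quantization must recur. How the first behavior can emerge from the second has long been debated \cite{ford}. Pattanayak and Brumer \cite{pb} addressed the question for the Arnold cat map. They found numerically, over eight time steps, that quantum distributions near the classical limit separate exponentially and then relax. How long this relaxation lasts is much less clear.

The natural unit is the Ehrenfest time $t_E=\gamma^{-1}\ln(1/\alpha)$, where $\gamma$ is the Lyapunov exponent and $\alpha$ is Planck's constant divided by the area of the torus. The closest rigorous result is that of Bonechi and De Bi\`evre \cite{bdb}. For $\alpha=1/N$ and any $\delta>0$, they showed that a coherent state follows its classical trajectory for $t<(\frac12-\delta)t_E$ and is relaxed for $(\frac12+\delta)t_E<t<(1-\delta)t_E$. They also showed that for special $N$ the agreement with classical mechanics ends near $\frac32t_E$; see also \cite{fnd}. Extensions to other localized states \cite{fn} and to perturbed maps \cite{bouclet} are likewise confined to logarithmic times. The equidistribution of all eigenfunctions for almost all $N$ \cite{kr,bourgain} controls time averages, but does not say at which individual times a state is relaxed.

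In this Letter we remove the restriction on the time. For a set of $N$ of density one we determine the quantum evolution at every step, and show that nothing interrupts relaxation except the recurrence of the whole propagator. The proof is unconditional. It rests on an arithmetic statement: a Fourier mode that has left the neighborhood of the origin can come back to it, modulo $N$, only along its own classical orbit. We close with weaker results that hold for every $N$, and for every real $\alpha$.

Following Ref.~\cite{pb}, we compare distributions through their Fourier coefficients. Scale phase space to the unit torus, and put $z=(x,p)$ and $f_k(z)=e^{2\pi ik\cdot z}$ for $k\in\Z^2$. The classical map is $z\mapsto\phi z \bmod 1$, where $\phi\in SL(2,\Z)$ is any fixed matrix with $|{\rm tr}\,\phi|>2$. In $t$ steps it sends $f_k$ to $f_{B^tk}$, where $B=\phi^T$. The kicked oscillator of Ref.~\cite{pb} has
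\begin{equation}
\phi=\begin{pmatrix}1&\eta\\ \xi&1+\eta\xi\end{pmatrix},\qquad
U=e^{i\pi\xi\{\hat x\}^2/\alpha}\,e^{-i\pi\eta\{\hat p\}^2/\alpha},
\label{floquet}
\end{equation}
with $\eta=\xi=1$ for the Arnold cat. Here $[\hat x,\hat p]=i\alpha/2\pi$ and braces denote fractional parts. The Wilkie--Brumer propagator \cite{wb} used in Ref.~\cite{pb} is conjugation by $U$, written in the basis $\hat f_k=e^{2\pi ik\cdot\hat z}$.

When $\alpha=1/N$ the torus carries $N$ states. We take the space ${\cal H}_N$ of wavefunctions that are periodic ($N$ even) or antiperiodic ($N$ odd) in both $x$ and $p$. On this space $2Nx$ and $2Np$ are integers with the parity of $N$. The braces in Eq.~(\ref{floquet}) can then be dropped, and $U$ is the map of Hannay and Berry \cite{hb}. Such a map exists on ${\cal H}_N$ for every $\phi$ \cite{fnd}, and we need only the relations
\begin{equation}
U^{-t}\hat f_kU^t=\hat f_{B^tk},\qquad
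\hat f_{k+Ng}=\pm\hat f_k,\qquad
\hat f_{k+2Ng}=\hat f_k\qquad(g\in\Z^2).
\label{egorov}
\end{equation}

Classically the index $B^tk$ escapes to infinity. Quantum mechanically it is folded back modulo $N$, and the state may cease to be relaxed whenever the folded index lands near the origin. Let $P$ be the order of $B$ modulo $2N$, so that every observable recurs after $P$ steps. Let $P_k$ be the least positive integer with $B^{P_k}k\equiv k \pmod N$. It divides $P$, and $\hat f_{B^{P_k}k}=\omega_k\hat f_k$ with $\omega_k=\pm1$.

Our estimates involve the scale
\begin{equation}
L=L(N)=(\ln N)^{(\ln\ln\ln N)/500},
\end{equation}
which eventually exceeds every power of $\ln N$ but is $N^{o(1)}$. We call a density operator $\hat\rho$ on the line \emph{admissible} if the Fourier coefficients $W(v)={\rm Tr}\,\hat\rho\hat f_v$ of its Wigner function satisfy
\begin{equation}
|W(v)|\le \exp[-|v|^2/(NL)],\qquad v\in\Z^2 .
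\label{adm}
\end{equation}
This covers every Gaussian state with Wigner function proportional to $\exp[-(x-x_0)^2/\sigma_x^2-(p-p_0)^2/\sigma_p^2]$ and $\sigma_x,\sigma_p\ge1/(\pi\sqrt{NL})$, and every mixture of such states. Coherent states and the broad Gaussians of Ref.~\cite{pb} are both included.

The corresponding state on ${\cal H}_N$ is obtained by the usual periodization \cite{note}. In it $\hat f_v$ has the average
\begin{equation}
\chi(v)={\cal Z}^{-1}\sum_{g\in\Z^2}\pm W(v+Ng),
\label{chi}
\end{equation}
with the signs of Eq.~(\ref{egorov}), and with ${\cal Z}$ fixed by $\chi(0)=1$. For an observable $F=\sum F_kf_k$, the quantum and classical averages at time $t$ are
\begin{equation}
\langle F\rangle^Q_t=\sum_kF_k\,\chi(B^tk),\qquad
\langle F\rangle^c_t=\sum_kF_k\,W(B^tk).
\end{equation}
Relaxation means that the average equals the phase space mean $F_0$.

\emph{Theorem.} There is a set ${\cal N}$ of integers of natural density one such that the following hold as $N\to\infty$ in ${\cal N}$, uniformly over admissible states and over all $t\in\Z$.

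(a) If $0<|k|\le L$ and $t=rP_k+s$ with $r\in\Z$, $|s|\le P_k/2$, then
\begin{equation}
\langle f_k\rangle^Q_t=\omega_k^{\,r}\,\langle f_k\rangle^c_s+O(e^{-L}).
\label{parta}
\end{equation}

(b) If $F$ is fixed with $\sum|F_k|<\infty$, and $t=rP+s$ with $r\in\Z$, $|s|\le P/2$, then
\begin{equation}
\langle F\rangle^Q_t-\langle F\rangle^c_s\to0 .
\label{partb}
\end{equation}

(c) If $F$ is real analytic and $\delta>0$, then $\langle F\rangle^Q_t-F_0$ is smaller than any power of $1/N$ whenever $t$ is at least $(\frac12+\delta)t_E$ away from every multiple of every $P_k$, $0<|k|\le L$. This includes all $t$ with $(\frac12+\delta)t_E\le t\le\sqrt N$.

Part (b) locates the relaxed times exactly. A coherent state centered at $z_0$ has $W(v)=\exp(2\pi iv\cdot z_0-\pi|v|^2/2N)$, and for fixed $k\ne0$ the length $|B^sk|$ lies between two constant multiples of $e^{\gamma|s|}$. Hence, for any sequence of times $t_N$ with $N\in{\cal N}$, the evolved coherent state tends to the uniform distribution if and only if
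\begin{equation}
{\rm dist}(t_N,P\Z)-\tfrac12t_E\to+\infty .
\end{equation}
For a Gaussian of fixed width, it suffices that ${\rm dist}(t_N,P\Z)\to\infty$. In particular, there is no macroscopic revival at any fraction of the period.

Exponential divergence occupies the remaining times. Define the centroid on the torus by the phases of the averages of $f_{(1,0)}$ and $f_{(0,1)}$. For a coherent state at $t=rP+s$ with $|s|\le t_E/2$, these averages are bounded away from zero, and by Eq.~(\ref{parta}) the centroid is $\phi^sz_0+O(e^{-L})$ modulo one. Two nearby centroids therefore differ by $\phi^s(z_1-z_2)+O(e^{-L})$, and separate at the classical rate $\gamma$. That such episodes occur follows from Ref.~\cite{bdb} and periodicity. The theorem shows that there are no others.

We turn to the proof. Below, $C$ and $c$ are positive constants depending only on $\phi$. The main step is the following.

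\emph{Proposition.} For all $N$ outside a set of density zero, the conditions
\begin{equation}
0<|k|\le L,\qquad |v|\le L\sqrt N,\qquad B^tk\equiv v\pmod N
\label{return}
\end{equation}
on $k,v\in\Z^2$ and $t\in\Z$ imply that $v=B^sk$ for some integer $s$.

For a single fixed pair $k,v$, this is a local--global principle of the kind proved by Chevalley \cite{chevalley} and Schinzel \cite{schinzel}. The difficulty here is that $v$ ranges over more than $N$ vectors. We use the fact that, for typical $N$, the numbers $q-1$ attached to its prime factors $q$ share many small divisors. This is the mechanism that makes Carmichael's function small \cite{eps}.

As is customary for cat maps \cite{pv,kr}, we work in the real quadratic field $K=\Q(\epsilon)$, where $\epsilon$ is the eigenvalue of $B$ with $|\epsilon|=e^\gamma$. A bar denotes conjugation in $K$. Set
\begin{equation}
u(k)=B_{21}k_1+(\epsilon-B_{11})k_2,\qquad Q(k)=u(k)\bar u(k).
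\end{equation}
Then $u$ embeds $\Z^2$ in the integers of $K$, and $u(Bk)=\epsilon u(k)$. The integral quadratic form $Q$ is invariant under $B$ and is nonzero for $k\ne0$. Since $u,\bar u$ are linear coordinates on the plane and $|Q(k)|\ge1$,
\begin{equation}
|B^sk|\ge c\,e^{\gamma|s|}/|k|\qquad(k\ne0).
\label{growth}
\end{equation}

It suffices to show that the Proposition fails for $o(X)$ integers $N\in(X/2,X]$, with $L$ replaced by the larger number $L(X)$. Put
\begin{equation}
w=\ln\ln X,\qquad L=e^{(w\ln w)/500},\qquad Y=\exp(e^{w/3}),\qquad Z=\exp(e^{2w/3}).
\end{equation}
The letters $q$ and $\ell$ denote primes. If $S$ is a set of primes in $(Y,Z]$, let $\mu_S=\sum_{q\in S}1/q$, and let $\nu_S(N)$ count the elements of $S$ that divide $N$. The Tur\'an--Kubilius inequality \cite{ten} states that
\begin{equation}
\sum_{N\le X}[\nu_S(N)-\mu_S]^2\le CX\mu_S .
\label{tk}
\end{equation}
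We need two lemmas. The first is a density form of Chevalley's theorem \cite{chevalley}.

\emph{Lemma 1.} Let $\Gamma$ be the unit group of $K$, and fix $n\ge1$. For all but $o(X)$ integers $N\le X$, every unit congruent to $1$ modulo all prime factors $q>Y$ of $N$ is an $n$th power in $\Gamma$.

\emph{Proof.} There are finitely many fields $K(\sqrt\theta)$ with $\theta\in\Gamma$. By the Kronecker--Weber theorem we can choose a multiple $M$ of $2n$ such that $K'=\Q(e^{2\pi i/M})$ contains all of them that are abelian over $\Q$, including $K$. The field $E=K'(\Gamma^{1/M})$ is a finite Galois extension of $\Q$. By Chebotarev's theorem, the primes of $(Y,Z]$ in any one Frobenius class have $\mu_S\to\infty$. So by Eq.~(\ref{tk}), all but $o(X)$ integers $N\le X$ have a prime factor $q>Y$ in every class.

Take such an $N$, a unit $\lambda$ as in the statement, and $y\in E$ with $y^M=\lambda$. Each $\tau\in{\rm Gal}(E/K')$ is the Frobenius element of a prime ideal above one of these $q$. Then $q\equiv1\pmod M$, and modulo that ideal $\tau(y)/y\equiv\lambda^{(q-1)/M}\equiv1$. Distinct $M$th roots of unity remain distinct modulo the ideal, so $\tau(y)=y$. Hence $y\in K'$.

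Now $y/|y|$ is a $2M$th root of unity, so the real number $|y|$ lies in an abelian extension of $\Q$ and all its conjugates are real. Since $|y|^M\in K$, its conjugates over $K$ are among $\pm|y|$. Thus $\theta=|y|^2$ lies in $\Gamma$ and $K(\sqrt\theta)$ is abelian over $\Q$, which gives $|y|\in K'$. The root of unity $y/|y|$ then lies in $K'$, so its order divides the even number $M$. Therefore $\lambda=|y|^M=\theta^{M/2}$. $\Box$

\emph{Lemma 2.} Let $E$ be a number field of degree $n_E$ whose discriminant satisfies $|d_E|\le Y$. The set $S$ of primes in $(Y,Z]$ that split completely in $E$ has $\mu_S\le Cw/n_E$.

\emph{Proof.} The Hadamard factorization of the Dedekind zeta function gives, for $1<\sigma\le2$,
\begin{equation}
n_E\sum_{q\in S}\frac{\ln q}{q^\sigma}\le-\frac{\zeta_E'}{\zeta_E}(\sigma)\le\frac1\sigma+\frac1{\sigma-1}+\frac12\ln|d_E|,
\end{equation}
since the zeros and the gamma factors contribute negatively \cite{stark}. Taking $\sigma=1+1/\ln R$ with $R\ge Y$ shows that the primes of $S$ in $(R,R^2]$ contribute at most $C/n_E$ to $\mu_S$. At most $w$ such intervals cover $(Y,Z]$. $\Box$

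\emph{Proof of the Proposition.} We first describe a typical $N$. Let $\Lambda$ be the set of primes in $(w^{1/3},w^{1/2}]$. By Mertens' estimates,
\begin{equation}
\sum_{\ell\in\Lambda}\frac1{\ell-1}=\ln\frac32+o(1),\qquad
\sum_{\ell\in\Lambda}\frac{\ln\ell}{\ell}=\frac16\ln w+O(1).
\end{equation}
For $\ell\in\Lambda$, let $S_\ell$ consist of the primes $q\in(Y,Z]$ that split in $K$ and for which $\ell$ is the only element of $\Lambda$ dividing $q-1$. These sets are disjoint. We apply the Siegel--Walfisz theorem \cite{ten} to the moduli $d_K\ell$ and $d_K\ell\ell'$, which are at most $Cw$. It gives, uniformly in $\ell$ for large $X$,
\begin{equation}
\mu_{S_\ell}\ge\frac{w}{6(\ell-1)}\Big[1-\sum_{\ell'\in\Lambda}\frac1{\ell'-1}-o(1)\Big]\ge\frac{w}{11\ell}.
\end{equation}

Set $\kappa_\ell=\lceil w/(12\ell)\rceil$. By Eq.~(\ref{tk}), at most $CX\ell/w$ integers $N\le X$ have fewer than $\kappa_\ell$ prime factors in $S_\ell$. Summing over $\Lambda$ gives $O(X/\ln w)$ integers, which we discard. Each remaining $N$ has a squarefree divisor $m$ made of exactly $\kappa_\ell$ primes from each $S_\ell$. Since $\sum\kappa_\ell\le w$, we have $m\le Z^w\le\sqrt X$. The gain in what follows comes from the number
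\begin{equation}
D=\prod_{\ell\in\Lambda}\ell^{\,\kappa_\ell-1},\qquad \ln D\ge\frac{w\ln w}{72}-Cw .
\end{equation}
Because $6/500<1/72$,
\begin{equation}
L^6e^{O(w)}/D\to0 .
\label{gain}
\end{equation}

Suppose now that Eq.~(\ref{return}) holds. The invariance of $Q$ gives
\begin{equation}
Q(v)-Q(k)=jN,\qquad j\in\Z,\quad|j|\le CL^2 .
\end{equation}
Put $\beta=u(v)/u(k)$. There are three cases.

(i) $j\ne0$. Here $(k,j,v)$ determines $N$, so we may count these triples instead of the moduli. Modulo each prime factor $q$ of $m$, the matrix $B$ is diagonalizable, because $q$ is large and splits in $K$. The order of $B$ modulo $m$ therefore divides the least common multiple of the numbers $q-1$. Each $\ell\in\Lambda$ divides $\kappa_\ell$ of these numbers, so the order is at most $m/D$.

For given $k$ and $m$, the vector $v$ thus lies in one of at most $m/D$ residue classes modulo $m$. Since $m\le\sqrt X$, each class has at most $9L^2X/m^2$ points with $|v|\le L\sqrt X$. There are $O(L^4)$ pairs $(k,j)$, so the number of $N$ in this case is at most
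\begin{equation}
CL^4\sum_{m\le\sqrt X}\frac mD\,\frac{L^2X}{m^2}\le\frac{CL^6e^wX}{D}=o(X).
\end{equation}

In the other two cases $j=0$, and $\beta$ has norm one. We assume that $v$ is not on the orbit of $k$, that is, $\beta$ is not a power of $\epsilon$. Applying a power of $B$ to $v$, and shifting $t$, we can make $|u(v)|$ and $|\bar u(v)|$ comparable. Then $|v|\le C|Q(k)|^{1/2}\le CL$, so only $O(L^4)$ pairs $(k,v)$ need be considered. Since $|Q(k)|<Y$, Eq.~(\ref{return}) gives
\begin{equation}
\beta\equiv\epsilon^t\pmod q\qquad\mbox{for every prime factor $q>Y$ of $N$.}
\label{local}
\end{equation}

(ii) $j=0$ and $\beta$ is a unit. Apply Lemma 1 with $n$ equal to the index in $\Gamma$ of the subgroup generated by $\epsilon$. Outside one set of $o(X)$ integers, Eq.~(\ref{local}) makes $\beta\epsilon^{-t}$ an $n$th power in $\Gamma$, and hence a power of $\epsilon$. This is a contradiction.

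(iii) $j=0$ and $\beta$ is not a unit. Fix $(k,v)$. At some prime ideal, $\beta$ has a valuation $b$ with $0<|b|\le\log_2|Q(k)|\le w^2$. Let $\Lambda'$ be the set of $\ell\in\Lambda$ that do not divide $b$. It omits at most six elements of $\Lambda$. For $\ell\in\Lambda'$ and $0\le a<\ell$, put
\begin{equation}
E_{\ell,a}=K\big(e^{2\pi i/\ell},(\beta\epsilon^{-a})^{1/\ell}\big).
\end{equation}
The valuation shows that $\beta\epsilon^{-a}$ is not an $\ell$th power in $K$, so this field has degree $n_E=2\ell(\ell-1)$. It is Galois over $\Q$, because the conjugate of $\beta\epsilon^{-a}$ is its inverse. It ramifies only at primes dividing $\ell d_KQ(k)$. For a Galois field, Serre's bound \cite{serre} reads
\begin{equation}
\ln|d_E|\le(n_E-1)\sum_{q\,{\rm ramified}}\ln q+n_E\ln n_E .
\end{equation}
Here the right side is at most $Cw^3<\ln Y$, so Lemma 2 applies.

Let $a_\ell$ be the residue of $t$ modulo $\ell$. A prime factor $q\in S_\ell$ of $N$ splits completely in $K(e^{2\pi i/\ell})$. By Eq.~(\ref{local}), $\beta\epsilon^{-a_\ell}$ is a nonzero $\ell$th power modulo every prime ideal above $q$. Hence $q$ splits completely in $E_{\ell,a_\ell}$. The same field serves for all these $q$, because they share the same time $t$.

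For a given list $(a_\ell)$, then, $N$ is divisible by $\kappa_\ell$ completely split primes from each of the disjoint sets $S_\ell$, $\ell\in\Lambda'$. By Lemma 2 and the bound $\kappa!\ge(\kappa/e)^\kappa$, the number of such $N\le X$ is at most
\begin{equation}
X\prod_{\ell\in\Lambda'}\frac{(Cw/\ell^2)^{\kappa_\ell}}{\kappa_\ell!}\le Xe^{O(w)}\prod_{\ell\in\Lambda'}\ell^{-\kappa_\ell}.
\end{equation}
There are $\prod_{\ell\in\Lambda'}\ell$ lists, and the omitted primes contribute a factor at most $\exp(6w^{2/3}\ln w)$ to $D$. Summing over the lists and over $(k,v)$, we find at most $L^4e^{O(w)}X/D$ integers $N$. This is $o(X)$ by Eq.~(\ref{gain}). $\Box$

\emph{Proof of the Theorem.} We return to $L=L(N)$ and first bound the periods. For $0<|k|\le L$, let $d=|\det(k,Bk)|$, so that $1\le d\le CL^2$. The matrix $B^{P_k}-I$ annihilates both $k$ and $Bk$ modulo $N$, and hence
\begin{equation}
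d\,(B^{P_k}-I)\equiv0\pmod N .
\label{annih}
\end{equation}
Thus $B^{P_k}\equiv I$ modulo $N/\gcd(d,N)$. At most $(2d)^4$ matrices modulo $2N$ have this property, and they include all powers of $B^{P_k}$. Therefore
\begin{equation}
P\le CL^8P_k .
\label{periods}
\end{equation}
Kurlberg and Rudnick \cite{kr} proved that, for some $\delta_0>0$ and a set of $N$ of density one, the order of $B$ modulo $N$ is at least $c\sqrt N\exp[(\ln N)^{\delta_0}]$. We restrict to large $N$ in this set for which the Proposition holds. Then $P_k\ge2\sqrt N$ for all $0<|k|\le L$.

If both components of $v$ are at most $N/2$ in modulus, Eq.~(\ref{adm}) shows that the terms with $g\ne0$ in Eq.~(\ref{chi}) sum to $O(e^{-N/(4L)})$. The same estimate applies to ${\cal Z}-1$, so
\begin{equation}
\chi(v)=W(v)+O(e^{-L}).
\label{fold}
\end{equation}

For (a), Eq.~(\ref{egorov}) gives $\chi(B^tk)=\omega_k^{\,r}\chi(B^sk)$. Let $v$ be a shortest vector congruent to $B^sk$ modulo $N$, so that $\chi(B^sk)=\pm\chi(v)$. If $|v|>L\sqrt N$, then both $\chi(B^sk)$ and $W(B^sk)$ are $O(e^{-L})$, by Eqs.~(\ref{adm}) and (\ref{fold}). Otherwise the Proposition gives $v=B^{s'}k$, where $|s'|\le C\ln N<P_k/2$ by Eq.~(\ref{growth}). Since $s'\equiv s\pmod{P_k}$, we have $s'=s$. Thus $v=B^sk$, and Eq.~(\ref{fold}) gives Eq.~(\ref{parta}).

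For (b), we show that $P_k=P$ for almost all $N$ when $k\ne0$ is fixed. We have $\epsilon^{P_k}\equiv1$ modulo every prime factor of $N$ that does not divide $Q(k)$. Let $|\epsilon|$ be the $h$th power of the fundamental unit. Lemma 1 with $n=hn'$ shows that any fixed integer $n'$ divides $P_k$ for almost all $N$.

Write $N=N_1N_2$, where $N_1$ is composed of primes dividing $2d$ and $N_2$ is coprime to $2d$. By Eq.~(\ref{annih}), $B^{P_k}\equiv I\pmod{N_2}$. Given $R$, let $n'$ be a common multiple of the orders of $B$ modulo all integers up to $2R$. For almost all $N$ with $N_1\le R$ we then also have $B^{P_k}\equiv I\pmod{2N_1}$, so that $P_k=P$ and $\omega_k=1$. The upper density of the $N$ with $N_1>R$ tends to zero as $R\to\infty$, which proves the claim. A diagonal argument gives a single set ${\cal N}$ of density one on which the claim eventually holds for each $k$. Part (b) now follows from (a) by truncating the Fourier series of $F$.

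For (c), the modes with $|k|>L$ contribute an amount exponentially small in $L$, by analyticity. For the other nonzero modes, Eqs.~(\ref{adm}) and (\ref{growth}) give $|W(B^sk)|\le\exp(-cN^{2\delta}/L^3)$ when $|s|\ge(\frac12+\delta)t_E$. Since $L/\ln N\to\infty$, part (a) gives the stated accuracy. The last assertion follows from $P_k\ge2\sqrt N$. $\Box$

The endpoint $\sqrt N$ in (c) reflects only what is known about the period. Under the generalized Riemann hypothesis, $P\ge N^{1-\delta}$ for almost all $N$ and each $\delta>0$ \cite{kurlberg}. By Eq.~(\ref{periods}), the endpoint then becomes $N^{1-\delta}$ on a set of density one.

Some values of $N$ must be excluded, as the short periods of Ref.~\cite{bdb} suggest. If $N=|{\rm tr}\,B^n|$, the Cayley--Hamilton theorem gives $B^{2n}\equiv-I\pmod N$. For a coherent state and fixed $k\ne0$ we then have $|\langle f_k\rangle^Q_{2n}|\to1$. On the other hand, for every $s\equiv2n\pmod{P_k}$ the vector $B^sk$ is congruent but not equal to $-k$. Hence $|B^sk|\ge N-|k|$ and $\langle f_k\rangle^c_s\to0$. Both (a) and (b) fail along this sequence.

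Even so, for \emph{every} $N$ the accuracy in (c) is attained at all but $N^{o(1)}$ of the times in each period. Indeed, by Eqs.~(\ref{adm}) and (\ref{fold}) it can fail only when Eq.~(\ref{return}) has a solution. For each $k$ this allows $O(L^2)$ nonzero values of $Q(v)$. By the divisor bound, each value corresponds to $N^{o(1)}$ ideals of $K$, and each ideal has $O(\ln N)$ generators $u(v)$ with $|v|\le L\sqrt N$. By Eq.~(\ref{periods}), each pair $(k,v)$ occurs at most $CL^8$ times per period.

Finally, consider arbitrary real $\alpha$. The propagator $G$ in Eq.~(4) of Ref.~\cite{pb} then acts on square summable Fourier coefficients, and the arithmetic above is unavailable. The standard method of propagating forward and backward (cf.\ Ref.~\cite{fnd}) still proves relaxation on a logarithmic scale.

The operator $G$ is unitary, since up to diagonal phases it is a product of two multiplications by functions of modulus one. Deleting ``mod 1'' from its two integrals gives the classical permutation $G_c$. For the entry joining $k$ to its classical image, the deletion changes the integrands on a set of measure $O(\alpha|k|)$. That entry is therefore $1+O(\alpha|k|)$, and unitarity gives $\|(G^{\pm1}-G_c^{\pm1})f_k\|^2\le C\alpha|k|$. Summing these errors along the classical orbit yields $\|(G^t-G_c^t)f_k\|^2\le C\alpha|k|e^{\gamma|t|}$. If half of the steps are applied to each side of a matrix element, we obtain
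\begin{equation}
|\langle f_{k'},(G^t-G_c^t)f_k\rangle|^2\le C\alpha\,(|k|+|k'|)\,e^{\gamma|t|/2}.
\end{equation}
By unitarity we may truncate any fixed square integrable distribution and observable. Their quantum and classical averages thus agree as $\alpha\to0$, uniformly for $|t|\le(2-\delta)t_E$. This covers the Gaussians of fixed relative width and the centroids of Ref.~\cite{pb}. We make no claim at longer times for general $\alpha$.

In summary, for almost all $N$ the quantum cat map reproduces classical Liouville dynamics at every time, once time is counted modulo the recurrence period. Exponential divergence is confined to logarithmic windows around the recurrences, and the distribution is relaxed at every step in between. These statements are asymptotic, and the slow growth of $L$ means that they give no numerical error bound at a particular $N$. They show that the relaxation observed in Ref.~\cite{pb} over a few steps lasts, in a closed system, for as long as the periodicity of the propagator permits.

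\begin{thebibliography}{99}
\bibitem{note} Decompose $L^2(\mathbb R)$ according to the two Bloch angles of the unit translations in $x$ and $p$. The trace of $\hat f_v$ against the diagonal component of $\hat\rho$ is a function of these angles with Fourier coefficients $\pm W(v+Ng)$. By Eq.~(\ref{adm}) its Fourier series converges absolutely, so it can be evaluated at the angles that define ${\cal H}_N$. Normalizing gives a state on ${\cal H}_N$ that satisfies Eq.~(\ref{chi}). For coherent states this is the construction in Sec.~2 of Ref.~\cite{bdb}.
\end{thebibliography}

\end{document}
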